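\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\tSym}{\widetilde{\Sym}}
\newcommand{\tAlt}{\widetilde{\Alt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Basic sets via symmetric functions]
{Basic sets for the double covering groups of the symmetric and
alternating groups via symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30; Secondary 20C20, 05E05}

\begin{document}
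\begin{abstract}
We give a short proof of the theorem of Brunat and Gramain that the double
covering groups of the symmetric and alternating groups have $p$-basic sets
for every odd prime $p$. It covers both spin and non-spin characters, and
uses neither blocks nor perfect isometries.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite group and $p$ a prime. We write $\wh\chi$ for the
restriction of a class function $\chi$ to the $p$-regular elements of $G$.
A subset $b$ of $\Irr(G)$ is a \emph{$p$-basic set} if the family
$(\wh\chi)_{\chi\in b}$ is a $\Z$-basis of the group generated by all the
$\wh\chi$ with $\chi\in\Irr(G)$. Once such a set and the corresponding
relations are known, the decomposition matrix of $G$ is determined by the
rows indexed by $b$.

A conjecture of Hiss predicts that $p$-basic sets always exist. They are
known, among other cases, for symmetric groups~\cite{JK}, for alternating
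groups~\cite{BG1,BG2} and, when $p=2$, for the double covers of the
symmetric groups~\cite{BO}. Our purpose is to give a simple proof of the
main result of~\cite{BG}.

\begin{theorem}[Brunat--Gramain]
\label{thm:main}
Let $p$ be an odd prime. Then the double covering groups $\tSym_n$ and
$\tAlt_n$ of the symmetric and alternating groups each have a $p$-basic
set.
\end{theorem}

The proof in~\cite{BG} starts from the characters of certain local
subgroups, constructed in~\cite{MO}. It carries a basic set over to each
spin block by composing the perfect isometries of~\cite{BG3} with those
of~\cite{Liv}, extended to arbitrary weight. The non-spin blocks are
handled by~\cite{BG1}. We use none of these results. We need only the
classical descriptions of the ordinary characters, the Murnaghan--Nakayama
rule and Morris's analogue of it, and two elementary properties of Schur's
$Q$-functions.

In terms of symmetric functions, restricting to $p$-regular elements means
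setting to zero the power sums of degree divisible by $p$. This kills
$f(x_1^p,x_2^p,\ldots)\,g$ whenever $f$ has no constant term. For each
character outside the proposed basic set, a single product of this form
provides a relation with smaller characters (Proposition~\ref{prop:tri}).
The powers of $2$ that arise for spin characters are controlled by one
congruence modulo $\sqrt2$ (Lemma~\ref{lem:two}).

The closest earlier arguments are those of Ariki, Nakajima and
Yamada~\cite{ANY}, who obtain a basic set of $\Sym_n$ from Schur functions,
and of Nakajima and Yamada~\cite{NY}, who treat $Q$-functions, with proofs
written out for $p=3$. The filtration used below and the idea of applying
the Murnaghan--Nakayama rules to it are theirs, as is, in substance,
Corollary~\ref{cor:basis}. They go on to determine all the relations
explicitly, in terms of quotients, signs and Littlewood--Richardson type
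coefficients, and the integrality we need could be extracted from those
formulas. The products and the congruence above make that computation
unnecessary. Our choice of non-spin characters, and the idea of the descent
from $\Sym_n$ to $\Alt_n$, come from~\cite{BG1}.

Section~\ref{sec:background} lists the classical facts we use.
Section~\ref{sec:bases} contains the argument on symmetric functions, and
Section~\ref{sec:basic} deduces Theorem~\ref{thm:main} in an explicit form.
We close with a few remarks in Section~\ref{sec:remarks}.

\section{Background}
\label{sec:background}

Throughout, $p$ is an odd prime. We use the notation of~\cite{Mac}, except
that power sums are written $\pi_k$ and $\pi_\rho$. Let $\Lambda$ be the
algebra of symmetric functions with real coefficients, and let
$\Gamma=\R[\pi_1,\pi_3,\pi_5,\ldots]$. The Schur functions $s_\la$ form a
basis of $\Lambda$, and a $\Z$-basis of the symmetric functions with
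integer coefficients. Schur's functions $P_\la$, indexed by the \emph{bar
partitions} (partitions with distinct parts), form a basis of $\Gamma$. We
set
$$Q_\la=2^{\ell(\la)}P_\la\qquad\text{and}\qquad
S_\la=2^{\ell(\la)/2}P_\la .$$
If $m_\rho$ denotes the monomial symmetric function and
$q_k=\sum_{|\rho|=k}2^{\ell(\rho)}m_\rho$, then
\begin{equation}
\label{eq:PQ}
P_\la\in m_\la+\sum_{\rho<\la}2\Z\,m_\rho
\qquad\text{and}\qquad Q_\la\in\Z[q_1,q_2,\ldots],
\end{equation}
where $<$ is the dominance order; see~\cite[III.2 and III.8]{Mac}. (The
first property holds because the Hall--Littlewood function $P_\la(x;t)$ is
unitriangular over $\Z[t]$, and equals $P_\la$ at $t=-1$ and $m_\la$ at
$t=1$.)

As usual, $s_\gamma$ is defined for every finitely supported sequence
$\gamma$ of non-negative integers by requiring it to be alternating in the
numbers $\gamma_i-i$. Likewise, $P_\gamma$ is defined for every finite
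sequence of positive integers by requiring it to be alternating in the
$\gamma_i$. Write $e_i$ for the $i$th unit vector. The Murnaghan--Nakayama
rule~\cite[I.3, Ex.\,11]{Mac} and Morris's rule (\cite{Morris}; see
\cite[Thm\,1.1]{NY} for this form) read
\begin{align}
\pi_k\,s_\gamma&=\sum_{i\geq1}s_{\gamma+ke_i}&&(k\geq1),\label{eq:MN}\\
\pi_k\,P_\gamma&=\sum_{i=1}^{\ell(\gamma)}P_{\gamma+ke_i}+P_{(\gamma,k)}
+2\sum_{0<i<k/2}(-1)^iP_{(\gamma,k-i,i)}&&(k\text{ odd}).\label{eq:Morris}
\end{align}

\smallskip
Now let $n\geq2$ (there is nothing to prove for $n=1$). Let $\tSym_n$ be
either of Schur's double covers of $\Sym_n$, let $z$ generate the kernel of
$\tSym_n\to\Sym_n$, let $\varepsilon$ be the sign character, and let
$\tAlt_n=\ker\varepsilon$. The \emph{type} of an element is the cycle type
of its image in $\Sym_n$. Since $p$ is odd, an element is $p$-regular
exactly when no part of its type is divisible by $p$.

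Let $G$ be $\tSym_n$ or $\tAlt_n$. Its irreducible characters fall into two
families, \emph{non-spin} and \emph{spin}, according as $z$ acts by $1$ or
$-1$. In each family they are labeled as in the following table, a label
$\la$ being carried by $d_\la\in\{1,2\}$ characters.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
$G$&family&labels (of size $n$)&$d_\la=2$ when&$\tau(\la)$\\ \hline
$\tSym_n$&non-spin&partitions&never&\\
$\tAlt_n$&non-spin&partitions, with $\la\sim\la'$&$\la=\la'$
&diagonal hook lengths\\
$\tSym_n$&spin&bar partitions&$n-\ell(\la)$ is odd&$\la$\\
$\tAlt_n$&spin&bar partitions&$n-\ell(\la)$ is even&$\la$
\end{tabular}
\end{center}

\noindent
Note that $\tau(\la)$ determines $\la$. Within a given family, let
$\sigma_\la$ be the sum of the characters labeled by $\la$ and, if
$d_\la=2$, let $\delta_\la\neq0$ be their difference. The following facts
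are due to Frobenius and Schur; see \cite[\S2.5]{JK}, \cite[I.7]{Mac},
\cite{Schur} and \cite[Chap.\,8]{HH}.

\begin{enumerate}[(a)]
\item If $d_\la=2$, then $\delta_\la$ vanishes outside the elements of type
$\tau(\la)$.
\item In the last three rows of the table, there is an involution fixing
every $\sigma_\la$ and negating every $\delta_\la$. It is multiplication by
$\varepsilon$ if $G=\tSym_n$, and conjugation by an element of
$\tSym_n\setminus\tAlt_n$ if $G=\tAlt_n$.
\item In the non-spin case, $\sigma_\la$ is the restriction to $G$ of the
integer-valued character $\chi_\la$ of $\tSym_n$ given by
\begin{equation}
\label{eq:Frob}
\sum_\rho z_\rho^{-1}\chi_\la(\rho)\,\pi_\rho=s_\la .
\end{equation}
We have $\chi_{\la'}=\varepsilon\chi_\la$, and $\chi_\la(\tau(\la))=\pm1$
if $\la=\la'$.
\item In the spin case, $\sigma_\la$ is integer-valued, invariant under
conjugation by $\tSym_n$, and zero on elements whose type has an even part.
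For each partition $\rho$ of $n$ into odd parts there is an element
$t_\rho$ of type $\rho$ such that, for all $\la$,
\begin{equation}
\label{eq:Schur}
\sum_\rho 2^{\ell(\rho)/2}z_\rho^{-1}\sigma_\la(t_\rho)\,\pi_\rho
=\kappa\sqrt{d_\la}\,S_\la ,
\end{equation}
where $\kappa=1$ for $\tSym_n$ and $\kappa=1/\sqrt2$ for $\tAlt_n$.
\end{enumerate}

Equation~\eqref{eq:Schur} is a rewriting of Schur's formula
$$Q_\la=\sum_\rho
2^{(\ell(\la)+\ell(\rho)+\epsilon)/2}z_\rho^{-1}\xi(t_\rho)\,\pi_\rho,$$
where $\xi$ is a spin character of $\tSym_n$ labeled by $\la$, and
$\epsilon\in\{0,1\}$ is the parity of $n-\ell(\la)$. Indeed, we have
$\sigma_\la(t_\rho)=2^\epsilon\xi(t_\rho)$ and $d_\la=2^\epsilon$ for
$\tSym_n$, while $\sigma_\la(t_\rho)=\xi(t_\rho)$ and
$d_\la=2^{1-\epsilon}$ for $\tAlt_n$.

\section{Some bases of symmetric functions}
\label{sec:bases}

We treat two cases together. In the \emph{non-spin case}, $A=\Lambda$, the
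labels are all partitions, and $F_\la=s_\la$. In the \emph{spin case},
$A=\Gamma$, the labels are all bar partitions, and $F_\la=P_\la$. The map
$$f\longmapsto f^{[p]}=f(x_1^p,x_2^p,\ldots)$$
is an algebra endomorphism of $A$ sending $\pi_k$ to $\pi_{pk}$. Let $J$ be
the ideal of $A$ generated by the $f^{[p]}$ with $f\in A$ homogeneous of
positive degree. It is spanned by those $\pi_\rho\in A$ for which $\rho$
has a part divisible by $p$.

We first single out the \emph{reduced} labels, and write every label
uniquely as $\mu*\alpha$, where $\mu$ is reduced and $\alpha$ is an
arbitrary label.

In the spin case, $\mu$ is reduced if none of its parts is divisible by
$p$. The parts of $\mu*\alpha$ are those of $\mu$ together with those of
$p\alpha=(p\alpha_1,p\alpha_2,\ldots)$.

In the non-spin case, let $B(\la)=\{\la_i-i\mid i\geq1\}$ and
$R=\frac{p-1}2+p\Z$. We call $\mu$ reduced if
$B(\mu)\cap R=\{c-pj\mid j\geq1\}$ for some $c$. The partition $\mu*\alpha$
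is then defined by replacing each element $c-pj$ of $B(\mu)$ by
$c+p(\alpha_j-j)$. On the abacus, $\mu$ is recovered from $\mu*\alpha$ by
closing the gaps on the runner $R$.

In both cases $|\mu*\alpha|=|\mu|+p|\alpha|$. We call $|\alpha|$ the
\emph{height} of $\mu*\alpha$, so the reduced labels are those of height
$0$. Let $V_h$ be the span of the $F_\nu$ with $\nu$ of height at most $h$,
and let $V_{-1}=0$.

\begin{lemma}
\label{lem:conj}
In the non-spin case, $\la$ is reduced if and only if $\la'$ is. If
$\la=\la'$, then $\la$ is reduced if and only if no part of $\tau(\la)$ is
divisible by $p$.
\end{lemma}

\begin{proof}
The partition $\la$ fails to be reduced exactly when there are $a<b$ in $R$
with $a\notin B(\la)$ and $b\in B(\la)$. The map $b\mapsto-1-b$ preserves
$R$, reverses its order, and sends $B(\la)$ onto the complement of
$B(\la')$ \cite[I, (1.7)]{Mac}. This gives the first claim. It also shows
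that a self-conjugate $\la$ is reduced if and only if $B(\la)\cap R$ has no
element $b\geq0$. Finally, the parts of $\tau(\la)$ are the $2b+1$ with
$0\leq b\in B(\la)$, and $p$ divides $2b+1$ exactly when $b\in R$.
\end{proof}

\begin{proposition}
\label{prop:tri}
For every reduced label $\mu$ and every label $\alpha$, we have
$$F_\alpha^{[p]}F_\mu\in\pm F_{\mu*\alpha}+V_{|\alpha|-1}.$$
\end{proposition}

\begin{proof}
In the non-spin case, let $i_1<i_2<\cdots$ be the indices $i$ with
$\mu_i-i\in R$, so that $\mu_{i_j}-i_j=c-pj$. Define a linear map
$T\colon A\to A$ by
$$T(s_\gamma)=s_{\mu+p\sum_j\gamma_je_{i_j}},\qquad\text{respectively}\qquad
T(P_\gamma)=P_{(\mu,\,p\gamma)}.$$
These formulas are consistent for all sequences $\gamma$, because both
sides are alternating in the $\gamma_j-j$, respectively in the $\gamma_j$.
We have $T(1)=F_\mu$ and $T(F_\alpha)=\pm F_{\mu*\alpha}$.

Let $\pi_k\in A$, and expand $\pi_{pk}\,T(F_\alpha)$ by \eqref{eq:MN}
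or~\eqref{eq:Morris}. In the non-spin case, the terms with
$i\in\{i_1,i_2,\ldots\}$ add up to $T(\pi_ks_\alpha)$, and the other terms
leave the intersection with $R$ unchanged. In the spin case, consider the
terms that add $pk$ to an entry of $p\alpha$, append $pk$, or append a pair
$(pk-pj,pj)$. As $(-1)^{pj}=(-1)^j$, they add up to $T(\pi_kP_\alpha)$, and
the other terms leave the entries divisible by $p$ unchanged. So in both
cases
\begin{equation}
\label{eq:step}
\pi_{pk}\,T(F_\alpha)\in T(\pi_kF_\alpha)+V_{|\alpha|}.
\end{equation}
Since this holds for all $\mu$ and $\alpha$, we also have
$\pi_{pk}V_h\subseteq V_{h+k}$ for all $h$. Induction on $\ell(\rho)$,
using \eqref{eq:step} and linearity, now gives
$$\pi_\rho^{[p]}F_\mu\in T(\pi_\rho)+V_{|\rho|-1}
\qquad\text{for all }\pi_\rho\in A.$$
The result follows because $F_\alpha$ is a linear combination of such
$\pi_\rho$ with $|\rho|=|\alpha|$.
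\end{proof}

\begin{corollary}
\label{cor:basis}
The images of the $F_\mu$ with $\mu$ reduced form a basis of $A/J$.
\end{corollary}

\begin{proof}
By triangularity in each degree, the products $F_\alpha^{[p]}F_\mu$ form a
basis of $A$. Thus $A$ is a free module over $\{f^{[p]}\mid f\in A\}$ with
basis the reduced $F_\mu$, and $J$ is spanned by the products with
$\alpha\neq\emptyset$.
\end{proof}

We turn to integrality. Let $\cO=\Z[\sqrt2]$.

\begin{lemma}
\label{lem:two}
In the spin case, $S_\alpha^{[p]}S_\mu-S_{\mu*\alpha}$ is a linear
combination of the $S_\nu$ with coefficients in $\sqrt2\,\cO$.
\end{lemma}

\begin{proof}
Let $M_\rho=2^{\ell(\rho)/2}m_\rho$, and let $\cM$ be the $\cO$-span of the
$M_\rho$. The product of a monomial in $k$ variables and a monomial in $l$
variables involves at most $k+l$ variables, and fewer if they share one.
Hence $\cM$ is a ring, and
$M_{p\alpha}M_\mu\equiv M_{\mu*\alpha}\pmod{\sqrt2\,\cM}$, since $p\alpha$
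and $\mu$ have no part in common. Also $M_\rho^{[p]}=M_{p\rho}$, so $\cM$
is stable under $f\mapsto f^{[p]}$.

In the same way, the $\Z$-span of the $2^{\ell(\rho)}m_\rho$ is a ring, and
it contains the $q_k$. So by~\eqref{eq:PQ}, for $\rho<\la$, the coefficient
of $m_\rho$ in $Q_\la$ is divisible by both $2^{\ell(\rho)}$ and
$2^{\ell(\la)+1}$. It therefore lies in
$2^{(\ell(\la)+\ell(\rho)+1)/2}\cO$, which means that
\begin{equation}
\label{eq:SM}
S_\la\in M_\la+\sum_{\rho<\la}\sqrt2\,\cO\,M_\rho .
\end{equation}
Consequently
$$S_\alpha^{[p]}S_\mu\equiv M_{p\alpha}M_\mu\equiv M_{\mu*\alpha}
\equiv S_{\mu*\alpha}\pmod{\sqrt2\,\cM}.$$
Finally, as \eqref{eq:SM} is unitriangular, any element of
$\Gamma\cap\sqrt2\,\cM$ has its coordinates on the basis $(S_\nu)$ in
$\sqrt2\,\cO$.
\end{proof}

\begin{proposition}
\label{prop:int}
Let $\la$ be a label which is not reduced. Modulo $J$,
\begin{enumerate}[\rm(i)]
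\item in the non-spin case, $s_\la$ is a linear combination of the reduced
$s_\mu$ with coefficients in $\Z$;
\item in the spin case, $S_\la$ is a linear combination of the reduced
$S_\mu$ with coefficients in $\sqrt2\,\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\la=\mu*\alpha$ with $\alpha\neq\emptyset$, so that
$F_\alpha^{[p]}F_\mu\in J$. By Proposition~\ref{prop:tri}, the product
$s_\alpha^{[p]}s_\mu$ is $\pm s_\la$ plus a combination of the $s_\nu$ of
smaller height. The coefficients are integers, because the product has
integer coefficients on monomials. Likewise, since
$\ell(\la)=\ell(\mu)+\ell(\alpha)$ in the spin case, $S_\alpha^{[p]}S_\mu$
is $\pm S_\la$ plus a combination of the $S_\nu$ of smaller height. Its
coefficients lie in $\sqrt2\,\cO$ by Lemma~\ref{lem:two}. Both statements
follow by induction on the height.
\end{proof}

\section{Basic sets for the covering groups}
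\label{sec:basic}

By Lemma~\ref{lem:conj}, it makes sense in each row of the table to say
that a label is reduced. Moreover, when $d_\la=2$, the label $\la$ is
reduced if and only if the elements of type $\tau(\la)$ are $p$-regular.
By~(a), we thus have
\begin{equation}
\label{eq:delta}
\wh\delta_\la\neq0\quad\Longleftrightarrow\quad\la\text{ is reduced}.
\end{equation}

\begin{theorem}
\label{thm:explicit}
Let $G$ be $\tSym_n$ or $\tAlt_n$. The irreducible characters of $G$ with
reduced labels form a $p$-basic set of $G$.
\end{theorem}

\begin{proof}
Multiplication by $z$ preserves the set of $p$-regular elements, and acts
on the two families by opposite signs. We may therefore treat each family
separately.

Let the $a_\la$ be real numbers. By~\eqref{eq:Frob},
\begin{equation}
\label{eq:dict1}
\sum a_\la\wh\chi_\la=0\text{ on }\tSym_n\quad\Longleftrightarrow\quad
\sum a_\la s_\la\in J .
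\end{equation}
So Corollary~\ref{cor:basis} and Proposition~\ref{prop:int}(i) settle the
non-spin family of $\tSym_n$, and we consider the other three from now on.
Every element of type $\rho$ is $\tSym_n$-conjugate to $t_\rho$ or
$zt_\rho$, so in the spin families (d) gives
\begin{equation}
\label{eq:dict2}
\sum a_\la\wh\sigma_\la/\sqrt{d_\la}=0\quad\Longleftrightarrow\quad
\sum a_\la S_\la\in J .
\end{equation}

\smallskip\noindent\emph{Independence.}
The $\wh\sigma_\mu$ with $\mu$ reduced are linearly independent over $\R$.
In the spin families, this follows from \eqref{eq:dict2} and
Corollary~\ref{cor:basis}. In the non-spin family of $\tAlt_n$, a relation
$\sum a_\mu\wh\sigma_\mu=0$, with one $\mu$ from each set $\{\mu,\mu'\}$,
gives $\sum a_\mu(\wh\chi_\mu+\wh\chi_{\mu'})=0$ on $\tSym_n$, so all
$a_\mu$ are zero. The $\wh\delta_\mu$ with $\mu$ reduced are non-zero
by~\eqref{eq:delta} and have disjoint supports by~(a). By~(b), the
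$\wh\sigma_\mu$ and $\wh\delta_\mu$ together are independent. Hence so are
the restrictions of the characters with reduced labels.

\smallskip\noindent\emph{Generation.}
Let $\la$ be a label which is not reduced. By~\eqref{eq:delta}, each
character labeled by $\la$ restricts to $\wh\sigma_\la/d_\la$. It suffices
to show that this is an integer combination of the reduced $\wh\sigma_\mu$.

In the spin families, Proposition~\ref{prop:int}(ii) and~\eqref{eq:dict2}
give
$$\wh\sigma_\la/d_\la=\sum_{\mu\text{ reduced}}c_\mu\wh\sigma_\mu,
\qquad\text{with }\ 
c_\mu\in\frac{\sqrt2}{\sqrt{d_\la d_\mu}}\,\cO\subseteq\frac1{\sqrt2}\,\cO.$$
The $c_\mu$ are rational, because all these functions are rational-valued
and the $\wh\sigma_\mu$ are independent. The only rational numbers in
$\frac1{\sqrt2}\cO=\Z+\frac1{\sqrt2}\Z$ are the integers, as required.

In the non-spin family of $\tAlt_n$, we start from the relation
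\begin{equation}
\label{eq:rel}
\wh\chi_\la=\sum_{\mu\text{ reduced}}c_\mu\wh\chi_\mu\qquad(c_\mu\in\Z),
\end{equation}
which holds on $\tSym_n$. If $\la\neq\la'$, then $d_\la=1$ and we simply
restrict it to $\tAlt_n$. Suppose that $\la=\la'$. Multiplying
\eqref{eq:rel} by $\varepsilon$ and using independence, we get
$c_\mu=c_{\mu'}$. So a pair $\mu\neq\mu'$ contributes
$2c_\mu\wh\sigma_\mu$ on $\tAlt_n$, and it remains to see that $c_\nu$ is
even for each reduced $\nu=\nu'$.

Take $g\in\tAlt_n$ of type $\tau(\nu)$; it is $p$-regular. If $\eta\neq\nu$
is self-conjugate, for instance if $\eta=\la$, then $\delta_\eta(g)=0$
by~(a). The integer $\chi_\eta(g)$ is then twice a character value of
$\tAlt_n$, hence twice an algebraic integer, hence even. Evaluating
\eqref{eq:rel} at $g$ now shows that $c_\nu\chi_\nu(g)$ is even. Since
$\chi_\nu(g)=\pm1$ by~(c), so is $c_\nu$.
\end{proof}

This proves Theorem~\ref{thm:main}.

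\section{Some further remarks}
\label{sec:remarks}

The spin characters in Theorem~\ref{thm:explicit} are those whose bar
partition has no part divisible by $p$, and the non-spin ones are those
whose $p$-quotient has an empty middle component. We have thus recovered
exactly the basic sets of~\cite{BG} and~\cite{BG1}. Since the intersection
of a $p$-basic set with a $p$-block is a basic set of that block, the
blockwise statement of~\cite{BG} follows too.

\smallskip
The following example shows why Lemma~\ref{lem:two} is needed, and why it
would not be enough to know that the relations among the $P_\la$ are
integral. For $p=3$, Morris's rule gives
\begin{align*}
P_{(2,1)}^{[3]}
&=P_{(6,3)}-2\bigl(P_{(6,2,1)}-P_{(5,3,1)}+P_{(4,3,2)}\bigr)-2P_{(5,4)}\\
&=P_{(6,3)}-2\pi_3P_{(3,2,1)}-2P_{(5,4)} .
\end{align*}
Hence $\wh\sigma_{(6,3)}=2\,\wh\sigma_{(5,4)}$ on $\tSym_9$. Each of the
two characters labeled by $(6,3)$ restricts to half of this, and lies in
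the $\Z$-span of the basic set only because the coefficient is even.

\smallskip
Finally, the primality of $p$ served only to describe the $p$-regular
elements. For any odd integer $p\geq3$, the same proof shows that the
characters with reduced labels form a basic set with respect to the
elements whose type has no part divisible by $p$.

\end{document}
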